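\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\ed}{{\rm d}}
\newcommand{\w}{\wedge}
\newcommand{\im}{{\rm i}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\mcc}{\mathcal C}
\newcommand{\mce}{\mathcal E}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mch}{\mathcal H}
\newcommand{\mci}{\mathcal I}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mfj}{\mathfrak J}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\Db}{\bar D}
\newcommand{\Pb}{\bar P}
\newcommand{\Qb}{\bar Q}
\newcommand{\xib}{\bar\xi}
\newcommand{\etab}{\bar\eta}
\newcommand{\omb}{\bar\omega}
\newcommand{\thetab}{\bar\theta}
\newcommand{\Xh}[1]{\hat X^{(#1)}}
\newcommand{\I}[1]{{\rm I}^{(#1)}}
\newcommand{\bX}{\mathbf X}
\newcommand{\ba}{\mathbf a}
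\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Noether's theorem for CMC surfaces]{A short proof of Noether's theorem for surfaces of constant mean curvature in $3$-dimensional space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox and Wang classified the symmetries and conservation laws of the exterior differential system for constant mean curvature (CMC) surfaces in a 3-dimensional space form, and showed that the two spaces are isomorphic. We give a short, self-contained proof. The Jacobi fields are determined by one integration lemma, which holds because the isometry algebra is perfect while the action on finite jets is nilpotent. Even weights are excluded by one cubic coefficient. A trace identity then gives the generating function of each higher-order conservation law in closed form.
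\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be the simply connected 3-dimensional space form of curvature $\epsilon$, and consider the surfaces in $M$ of constant mean curvature $\delta$. Suppose that
$$\gamma^2:=\epsilon+\delta^2\ne0.$$
Besides the six conservation laws which come from the isometries of $M$, these surfaces have an infinite sequence of higher-order ones, tied to the Jacobi fields of Pinkall \& Sterling \cite{PS}. The main theorem of Fox \& Wang \cite[\S14]{FW} states that there are no others, and that every symmetry comes from a conservation law. This note has two aims:
\begin{enumerate}[\qquad a)]
\item to prove this theorem directly from the structure equations,
\item to compute the generating functions of the higher-order conservation laws exactly.
\end{enumerate}

The proof in \cite{FW} has four main parts: a nine-step normalization of closed 2-forms, an induction over Pfaffian systems which excludes first integrals, a non-local spectral symmetry on an integrable extension, and an appeal to the classification for the sinh-Gordon equation by Fox \& Goertsches \cite{FG}. None of these is used here, and no classification result is quoted. All computations are done by hand, and the argument is the same for all $\epsilon,\delta$ with $\gamma^2\neq0$.

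Several ingredients are borrowed. Generating functions are those of Vinogradov \cite{V} and Bryant \& Griffiths \cite{BG}, and the classical conservation laws are constructed as in \cite{BGG}, \cite{FW}. The plan of subtracting polynomials from a Jacobi field, one order at a time, is from \cite{FW}. The formal Killing field is due to \cite{PS}, \cite{BFPP}; for its normalization by the determinant compare \cite{KS}.

Bracketing the components of a total derivative is the method of characteristic Lie algebras \cite{LSS}; see \cite{FF}, \cite{M} for the sinh-Gordon case. The step added here is the treatment of the frame variables. The parity argument is the resonance test of \cite{ZS}, \cite{SW}. The identity in Sec.~\ref{sec:trace} is a version of Tu's trace identity \cite{Tu} for the CMC system.

The sub-sections below outline the argument.

\subsection{Exterior differential system}
Away from the umbilics, and after a square root of the Hopf differential is chosen, a jet of a CMC surface consists of an orthonormal frame, a conformal factor $u$, and its derivatives $u_j=D^ju$. Here $D,\Db$ are the total derivatives. The isometry algebra $\g$ acts on the frame. Symmetries and conservation laws are both described by \tb{Jacobi fields}, the solutions to the linearized equation on this jet space.

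\subsection{Jacobi fields}
Let $\mcr=\C[u_1,u_2,\dots]$. The classification rests on the following.

\medskip\noindent
\tb{Lemma~\ref{lem:key}.} \emph{If $\Db g\in e^{2u}\mcr+e^{-2u}\mcr$, then $g\in\mcr$. If $\Db g=0$, then $g$ is constant.}
\medskip

The operator $\Db$ yields two vector fields $Y_\pm$. A long bracket of these no longer moves a given finite set of the $u_j$, but the long brackets still span $\g$. Hence $g$ does not depend on the frame. The short brackets then recover each $\del g/\del u_j$.

\subsection{Noether's theorem}
The formal Killing field provides Jacobi fields $a^{2n+1}$ and conservation laws $\varphi_n$. By Prop.~\ref{prop:trace}, the generating function of $\varphi_n$ is
$$\frac{2n-1}{4}\Big(a^{2n+3}-\frac{2\delta}{\gamma}\,a^{2n+1}+a^{2n-1}\Big).$$
This relation is triangular, and the theorem follows.

\medskip\noindent
\tb{Theorem~\ref{thm:Noether}.} [Noether's theorem] \emph{The six classical conservation laws and the classes $[\varphi_n],[\bar\varphi_n]$, $n\ge0$, form a basis of the space of conservation laws. The spaces of Jacobi fields, vertical symmetries, conservation laws, and differentiated conservation laws are canonically isomorphic.}
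\medskip

The full statement, graded by order, is in Sec.~\ref{sec:Noether}. It is proved both globally and locally. The meaning of ``order'' needs some care, which is explained in Rem.~\ref{rem:order}.

\part{Classical, and higher-order conservation laws}

\section{CMC surfaces in $3$-dimensional space forms}
Let $\mcf$ be the oriented orthonormal frame bundle of $M$, with tautological forms $\omega^A$ and connection forms $\omega^A_B$. It is a copy of the group of orientation preserving isometries. Set\footnote{These are $\xi,\theta_0,\eta_1,-\im\rho$ in \cite{FW}. The sign of $\delta\xib$ is the one required by the structure equations there.}
$$\xi=\omega^1+\im\omega^2,\qquad\theta=\omega^3,\qquad\eta=\omega^3_1-\im\omega^3_2-\delta\xib,\qquad\sigma=-\im\omega^1_2.$$
The structure equations of $M$ read
\begin{equation}\label{eq:str}
\begin{aligned}
\ed\xi&=-\sigma\w\xi-\theta\w(\etab+\delta\xi),\\
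\ed\eta&=\sigma\w\eta+\theta\w(\delta\eta+\gamma^2\xib),\\
\ed\theta&=-\Re(\eta\w\xi),\\
2\,\ed\sigma&=\gamma^2\xi\w\xib-\eta\w\etab-\delta(\eta\w\xi-\etab\w\xib).
\end{aligned}
\end{equation}
The CMC system is the ideal
$$\mci=\langle\theta,\ed\theta,\Psi\rangle,\qquad\Psi=\Im(\eta\w\xi),$$
on the unit tangent bundle $X=\mcf/{\rm SO}(2)$. We fix a square root $\gamma$ of $\gamma^2\neq0$. Functions, forms and vector fields are complex valued.

Let $P,\Pb,Q,\Qb,N,H$ be the frame dual to $\xi,\xib,\eta,\etab,\theta,\sigma$. It spans the complexified isometry algebra $\g$, and $\bar N=N$, $\bar H=-H$. By \eqref{eq:str} the brackets are the following and their conjugates:
\begin{equation}\label{eq:br}
\begin{aligned}
[H,P]&=P,&[H,Q]&=-Q,&[H,N]&=0,\\
[P,\Pb]&=-\tfrac{\gamma^2}2H,&[Q,\Qb]&=\tfrac12H,&[P,\Qb]&=0,\\
[N,P]&=\delta P-\gamma^2\Qb,&[N,Q]&=\Pb-\delta Q,&[P,Q]&=-\tfrac12(N+\delta H).
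\end{aligned}
\end{equation}

\begin{lem}\label{lem:g}
The Lie algebra $\g$ is generated by $P,Q$, and also by $\Pb,\Qb$. It is perfect: $[\g,\g]=\g$.
\end{lem}
\begin{proof}
We have $[[P,Q],P]=\frac{\gamma^2}2\Qb-\delta P$ and $[[P,Q],Q]=\delta Q-\frac12\Pb$. These give $\Qb,\Pb$, and then $[Q,\Qb]$, $[P,Q]$ give $H,N$. The subalgebra $[\g,\g]$ contains $P$ and $Q$, so it is all of $\g$.
\end{proof}

\section{Prolongation}
On a CMC surface $\eta=h_2\xi$, and $h_2\xi^2$ is the Hopf differential. The higher-order objects of \cite{FW} are smooth on the part of the prolongation where $h_2\ne0,\infty$, doubly covered by a choice of $h_2^{1/2}$. This space is called $\Xh{k}_*$ there, and we write $\Xh k$.

Exactly one rotation of the frame makes $h_2^{1/2}$ positive, say equal to $e^{-u}$. Hence $\Xh1=\mcf\times\R$, and its Pfaffian system $\I1$ is spanned by $\theta$, $\eta-e^{-2u}\xi$, and the conjugate. Put
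$$\omega=e^{-u}\xi,\qquad f=\tfrac14(\gamma^2e^{2u}-e^{-2u}),\qquad f'=\tfrac12(\gamma^2e^{2u}+e^{-2u}).$$
Modulo $\I1$, Eq.~\eqref{eq:str} gives
$$\ed(\eta-e^{-2u}\xi)\equiv2e^{-u}(\ed u+\sigma)\w\omega,\qquad
\ed\omega\equiv-(\ed u+\sigma)\w\omega,\qquad\ed\sigma\equiv2f\,\omega\w\omb.$$
The further prolongations are therefore $\Xh k=\mcf\times\R\times\C^{k-1}$, with coordinates $u_1,\dots,u_{k-1}$ on the last factor. The system $\I{j+2}$ is obtained from $\I{j+1}$ by adding $\mu_j,\bar\mu_j$, where
$$\mu_0=\tfrac12(\ed u+\sigma)-u_1\omega,\qquad
\mu_j=\ed u_j-u_{j+1}\omega+(D^{j-1}f)\,\omb\quad(j\ge1).$$
Here $Du=u_1$ and $Du_j=u_{j+1}$. One has $\ed\mu_j\equiv\omega\w\mu_{j+1}$ modulo $\I{j+2}$.

Let $\Xh\infty$ be the inverse limit, and let $\I\infty$ be the ideal generated by the $\I k$. Its 1-forms are the \tb{contact forms}. As usual, each function or form on $\Xh\infty$ comes from a finite prolongation.

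Write $\del_j=\del/\del u_j$ for $j\ge1$, and
$$\del_0=\del_u+H,\qquad\delb_0=\del_u-H.$$
The \tb{total derivatives} annihilate the contact forms and are dual to $\omega,\omb$. They are
\begin{equation}\label{eq:D}
\Db=\sum_{j\ge0}\bar u_{j+1}\delb_j+e^u\Pb+e^{-u}\Qb-\sum_{j\ge1}(D^{j-1}f)\,\del_j
\end{equation}
and its conjugate $D$. They commute because $\ed\omega\in\I\infty$. We let them act on contact forms by Lie derivative, so that $D\alpha=D\lrcorner\,\ed\alpha$. Set
$$\theta_j=D^j\theta,\qquad\thetab_j=\Db^j\theta\quad(j\geq1),\qquad\mce=D\Db+f'.$$

\begin{lem}\label{lem:coframe}
The forms $\theta$ and $\theta_j,\thetab_j$, $1\le j\le k$, are a basis of $\I k$. Moreover
$$\mce\theta=0,\qquad\Psi=\im(\omega\w\theta_1-\omb\w\thetab_1).$$
\end{lem}
\begin{proof}
By \eqref{eq:str} we have $2\theta_1=e^u\eta-\omega$, which gives the formula for $\Psi$. Also
$$2\,\ed\theta_1=(\ed u+\sigma)\w(e^u\eta+\omega)+\theta\w(\delta e^u\eta+\delta\omega+\gamma^2e^{2u}\omb+e^{-u}\etab).$$
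Contracting with $\Db$ and $D$ gives $\Db\theta_1=-f'\theta$ and $\theta_2=-2\mu_0+2u_1\theta_1-\delta\theta$. By induction $\theta_{j+2}\equiv-2\mu_j$ modulo $\I{j+1}$.
\end{proof}

In particular $\Db\theta_j=-D^{j-1}(f'\theta)$ lies in the span of $\theta,\theta_1,\dots,\theta_{j-1}$.

From now on we work on the preimage $U\subset\Xh\infty$ of a connected open subset of some $\Xh k$ with $H^1_{\rm dR}=0$. The main case is $U=\Xh\infty$. It is allowed because $\pi_1(\mcf)$ is finite.

\section{Symmetries and conservation laws}
Let $F^p$ be the $p$-th power of the ideal $\I\infty=F^1$.

\begin{defn}
A \tb{Jacobi field} is a function $A$ with $\mce A=0$. A \tb{vertical symmetry} is a vector field $V$ with $\omega(V)=\omb(V)=0$ and $\mcl_V\I\infty\subset\I\infty$. They form the spaces $\mfj^{(\infty)}$ and $\mathfrak S_v$. The spaces of \tb{conservation laws} and \tb{differentiated conservation laws} are
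$$\mcc^{(\infty)}=E_1^{0,1}=H^1(\Omega^*/\I\infty),\qquad\mch^{(\infty)}=H^2(\I\infty).$$
Set also
$$E_1^{1,1}=\{\Phi\in F^1\Omega^2\mid\ed\Phi\in F^2\}\big/\big(F^2\Omega^2+\ed F^1\Omega^1\big).$$
\end{defn}

\subsection{Generating functions}
The next proposition is standard. We include the proof since it is short.

\begin{prop}\label{prop:gen}
\hfill
\begin{enumerate}[\qquad a)]
\item The map $V\mapsto\theta(V)$ is an isomorphism $\mathfrak S_v\to\mfj^{(\infty)}$.
\item Each class in $E_1^{1,1}$ has a representative $A\Psi+\theta\w\tau$. The map to $A$ is well defined, and it is an isomorphism $E_1^{1,1}\to\mfj^{(\infty)}$.
\item The natural maps $\mcc^{(\infty)}\xrightarrow{\ \ed\ }\mch^{(\infty)}\to E_1^{1,1}$ are injective.
\end{enumerate}
\end{prop}
\begin{proof}
a) For a contact form $\alpha$, Cartan's formula gives
$$(\mcl_V\alpha)(D)=D(\alpha(V))-(D\alpha)(V),$$
and similarly for $\Db$. So $V$ is a symmetry exactly when evaluation on $V$ commutes with $D$ and $\Db$. By Lem.~\ref{lem:coframe} this means that $A=\theta(V)$ satisfies $\theta_j(V)=D^jA$, $\thetab_j(V)=\Db^jA$, and $\mce A=0$.

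b) Modulo $F^2$, write $\Phi\equiv\omega\w\alpha+\omb\w\beta$ with $\alpha,\beta$ contact. For a contact form $\chi$ we have $\ed\chi\equiv\omega\w D\chi+\omb\w\Db\chi$. By subtracting such terms with $\chi=s\theta_j$, $\chi=s\thetab_j$, and finally $\chi=s\theta$, we arrange that
\begin{itemize}
\item $\alpha$ contains no $\theta_j$ with $j\ge2$, and $\beta$ contains no $\thetab_j$ with $j\ge2$,
\item the coefficients of $\theta_1$ in $\alpha$ and of $\thetab_1$ in $\beta$ are opposite, say $\im A$ and $-\im A$.
\end{itemize}
If $\ed\chi$ itself satisfies these conditions, the first forces $\chi=s\theta$ and the second forces $s=0$. Thus $\alpha,\beta$ are determined by the class.

The condition $\ed\Phi\in F^2$ reads $\Db\alpha=D\beta$. If $\thetab_j$ were the highest $\thetab$-term of $\alpha$, then $\thetab_{j+1}$ would occur on the left only. Hence $\alpha=\im A\theta_1+p\theta$, and likewise $\beta=-\im A\thetab_1+q\theta$. The equation $\Db\alpha=D\beta$ now says that $p=-\im DA$, $q=\im\Db A$, and $\mce A=0$. That is,
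\begin{equation}\label{eq:normal}
\Phi\equiv A\Psi+\im\,\theta\w(DA\,\omega-\Db A\,\omb)\mod F^2,\qquad\mce A=0.
\end{equation}

c) Let $\Phi\in F^2\Omega^2$ be closed. Then $D\lrcorner\,\Phi=0$, and so $\mcl_D\Phi=0$. If $\theta_m\w\tau$ is the part of $\Phi$ containing the highest $\theta_m$, $m\ge1$, then the part of $\mcl_D\Phi$ containing $\theta_{m+1}$ is $\theta_{m+1}\w\tau$. Hence $\Phi$ contains no $\theta_m$, and likewise no $\thetab_m$. So $\Phi=0$, and the second map is injective. The first is injective because closed 1-forms on $U$ are exact.
\end{proof}

We call $A$ the \tb{generating function} of the class. It commutes with complex conjugation. The differentiated conservation law with generating function $A$, if there is one, is denoted by $\Phi_A$.

\subsection{Classical conservation laws}
Lift a (complex) Killing field $K$ of $M$ to $X$, and put $A_K=\theta(K)$. At $(x,e_3)\in X$ its value is $\langle K(x),e_3\rangle$. Hence the functions $A_K$ span a space of dimension six on every open set.

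\begin{lem}\label{lem:classical}
Each $A_K$ is the generating function of a conservation law defined on $X$. In particular it is a Jacobi field.
\end{lem}
\begin{proof}
The 3-form $\theta\w\Psi$ is closed by \eqref{eq:str}, and it is invariant under isometries. So
$$\Phi^K=K\lrcorner\,(\theta\w\Psi)=A_K\Psi-\theta\w(K\lrcorner\,\Psi)$$
is closed, with generating function $A_K$. Moreover $\Phi^{[K,K']}=\mcl_K\Phi^{K'}=\ed(K\lrcorner\,\Phi^{K'})$. Since $\g$ is perfect, every $\Phi^K$ is exact on $X$.
\end{proof}

\section{Jacobi fields}
Set
$$\mcr=\C[u_1,u_2,\dots],\qquad\mcm=e^{2u}\mcr+e^{-2u}\mcr.$$
Give $u_j$ the \tb{weight} $j$, and $e^{\pm2u}$ the weight $0$. The operator $\mce$ maps $\mcr$ to $\mcm$ and preserves the weight.

\subsection{Integration lemma}
\begin{lem}\label{lem:key}
Let $g$ be a function on $U$. If $\Db g\in\mcm$, then $g\in\mcr$. If $\Db g=0$, then $g$ is constant.
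\end{lem}
\begin{proof}
Write \eqref{eq:D} as $\Db=\sum_{j\ge0}\bar u_{j+1}\delb_j+e^{2u}Y_++e^{-2u}Y_-$, where
\begin{gather*}
Y_+=e^{-u}\Pb-\tfrac{\gamma^2}4S_+,\qquad Y_-=e^u\Qb+\tfrac14S_-,\\
S_\pm=\sum_{j\ge1}e^{\mp2u}D^{j-1}(e^{\pm2u})\,\del_j.
\end{gather*}
The fields $S_\pm$ have coefficients in $\mcr$, lower the weight by one, and commute with $\g$. Let $\Db g=e^{2u}p_++e^{-2u}p_-$ with $p_\pm\in\mcr$.

\tb{Step 1}. We have $[\delb_{j+1},\Db]=\delb_j$ for $j\geq0$, and $\delb_jg=0$ for large $j$. By descending induction $\delb_jg=0$ for all $j\ge0$. Next, $\delb_0$ commutes with $Y_\pm$ by \eqref{eq:br}. Applying $\delb_0$ to the equation for $g$ therefore separates the two exponentials:
$$Y_\pm g=p_\pm.$$

\tb{Step 2}. Let $W$ be an iterated bracket of length $\ell$ in two letters. Since $Y_\pm u=0$,
$$W(Y_+,Y_-)=e^{ku}\,W(\Pb,\Qb)+c\,W(S_+,S_-)$$
for an integer $k$ and a constant $c$. Take $\ell$ large. The left side annihilates $g$, since $Y_\pm g\in\mcr$ and each further $Y_\pm$ lowers the weight. The field $W(S_+,S_-)$ annihilates $g$ too, since it lowers the weight by $\ell$ and so contains only the $\del_j$ with $j\ge\ell$. Hence $W(\Pb,\Qb)g=0$ for all long brackets $W$.

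By Lem.~\ref{lem:g} these brackets span $\g$. So $g$ is annihilated by $\g$, and then by $\del_u=\delb_0+H$. It follows that $S_\pm g$ are constant multiples of $p_\pm$.

\tb{Step 3}. Set
$$S=\tfrac14(S_+-S_-)=\sum_{j\ge1}(u_j+\text{nonlinear terms})\,\del_{j+1},$$
and define $Z_1=S_+$, $Z_{m+1}=[Z_m,S]$. At the origin $u_1=u_2=\dots=0$ the field $S$ vanishes, and by induction $Z_m$ has the value $\del_m$ there. Since $Z_m$ lowers the weight by $m$,
$$Z_m\in\del_m+\sum_{j>m}\mcr\,\del_j.$$
Each $Z_mg$ lies in $\mcr$, and it is zero if $p_\pm=0$. By descending induction the same holds for each $\del_mg$. All other derivatives of $g$ vanish, and the lemma follows.
\end{proof}

\subsection{Splitting}
Let $m\ge0$, and suppose $\del_jg=0$ for all $j>m$. Then $\del_{m+1}Dg=\del_mg$, and $\del_jDg=0$ for $j>m+1$. By \eqref{eq:D}, the commutator $[\del_{m+1},\Db]$ contains only the $\del_j$ with $j>m+1$. Therefore
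\begin{equation}\label{eq:top}
\del_{m+1}\mce g=\Db\,\del_mg.
\end{equation}

\begin{prop}\label{prop:split}
Every Jacobi field is a sum $p+\bar q+B$ of three Jacobi fields. Here $p,q\in\mcr$ have no constant term, $B$ is independent of the $u_j,\bar u_j$, and $\del_0B,\delb_0B$ are constants.
\end{prop}
\begin{proof}
Consider more generally a function $g$ with $\mce g\in\mcm+\bar\mcm$. Let $u_m$, $m\ge1$, be the highest $u_j$ on which it depends. By \eqref{eq:top} and Lem.~\ref{lem:key}, $\del_mg\in\mcr$. Subtracting a polynomial in $u_1,\dots,u_m$ lowers $m$ and preserves the hypothesis. We remove all the $u_j$ in this way, and then all the $\bar u_j$.

Thus a Jacobi field has the form $p+\bar q+B$, with the constant terms placed in $B$. The same argument with $m=0$ gives $\del_0B\in\mcr$, so $\del_0B$ is constant. Likewise $\delb_0B$ is constant.

By \eqref{eq:top}, $\mce B$ is then independent of the $u_j$. Hence so is $\mce p=-\mce\bar q-\mce B$. As $\mce p$ contains only terms of positive weight, it vanishes. Likewise $\mce\bar q=0$, and so $\mce B=0$.
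\end{proof}

\subsection{Polynomial Jacobi fields}
The homogeneous components of a Jacobi field in $\mcr$ are again Jacobi fields.

\begin{prop}\label{prop:poly}
The Jacobi fields in $\mcr$ of weight $n\ge1$ form a space of dimension at most one. This space is zero when $n$ is even.
\end{prop}
\begin{proof}
Let $p\ne0$ be such a field, with highest variable $u_m$. By \eqref{eq:top} and Lem.~\ref{lem:key}, $\del_mp$ is constant. Hence $m=n$ and
$$p=c\,u_n+p_2+p_3+\cdots,\qquad c\ne0,$$
where $p_d$ has degree $d$. This proves the first claim.

The equation $\mce p=0$ is an identity in $\mcr[e^{\pm2u}]$. Substitute $e^{2u}=\gamma^{-1}e^{2u_0}$ for a formal variable $u_0$, so that
$$f=\gamma\big(u_0+\tfrac23u_0^3+\cdots\big),\qquad f'=\gamma\big(1+2u_0^2+\cdots\big).$$
On $\mcr$ we have $\Db=-\sum_{j\geq1}(D^{j-1}f)\del_j$. With $L=\sum_{j\ge1}u_{j-1}\del_j$, the terms of degree three in $\mce p=0$ are
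$$(1-DL)\,p_3=\tfrac23\,c\,\big(D^n(u_0^3)-3u_0^2u_n\big).$$
Now put $u_j=x+(-1)^jy$ for all $j\ge0$. Both $D$ and $L$ become $x\del_x-y\del_y$, which fixes $x^2y$. So the coefficient of $x^2y$ is zero on the left, while on the right it is $-2c\,(1+(-1)^n)$. Hence $n$ is odd.
\end{proof}

\subsection{Classical Jacobi fields}
\begin{prop}\label{prop:zero}
The term $B$ in Prop.~\ref{prop:split} equals $A_K$ for a Killing field $K$.
\end{prop}
\begin{proof}
\tb{Step 1}. Both $\del_uB$ and $HB$ are constant. With $\kappa=\del_0B$ we have $DB=\kappa u_1+e^uPB+e^{-u}QB$. Since $\delb_0$ commutes with $e^uP$ and $e^{-u}Q$,
$$0=\mce B=f'B-\kappa f+e^{2u}\Pb PB+e^{-2u}\Qb QB+\Pb QB+\Qb PB.$$
Here $B$ is affine in $u$, while $PB$ and $QB$ do not depend on $u$.

The coefficient of $ue^{-2u}$ gives $\del_uB=0$, so $\kappa=HB$. The coefficient of $e^{-2u}$ gives $\frac12B+\frac\kappa4+\Qb QB=0$. Applying $H$, which commutes with $\Qb Q$, we find $\kappa=0$. Then $\Pb QB$ and $\Qb PB$ are eigenfunctions of $H$ with eigenvalues $-2$ and $2$, so they vanish separately. We have shown that
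\begin{equation}\label{eq:B}
HB=\Pb QB=\Qb PB=0,\qquad\Pb PB=-\tfrac{\gamma^2}2B,\qquad\Qb QB=-\tfrac12B.
\end{equation}

\tb{Step 2}. In each expression below, move the barred operator one place to the right by \eqref{eq:br}, and use \eqref{eq:B}:
\begin{gather*}
\Pb PPB=\Qb PPB=0,\qquad\Pb QQB=\Qb QQB=0,\\
\Pb PQB=\Pb QPB=-\tfrac{\gamma^2}2QB,\qquad\Qb PQB=\Qb QPB=-\tfrac12PB.
\end{gather*}
Since $\Pb,\Qb$ generate $\g$, the functions $PPB$, $QQB$ and $NB=-2[P,Q]B$ are constant. The first two have $H$-eigenvalues $\pm2$, so they vanish. For the third, \eqref{eq:br} gives the operator identity
$$[N,\Pb P+\gamma^2\Qb Q]=2\delta(\Pb P-\gamma^2\Qb Q)-\gamma^2\delta H.$$
Applied to $B$ it reads $-\gamma^2NB=0$. Thus $PPB=QQB=NB=0$.

\tb{Step 3}. It follows that $PQB=QPB$, and that
$$P\,PQB=[[P,Q],P]B,\qquad Q\,PQB=[[Q,P],Q]B.$$
Also, since $HB=0$, the two factors of each product in \eqref{eq:B} may be interchanged. Hence the linear span of
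$$B,\quad PB,\quad QB,\quad\Pb B,\quad\Qb B,\quad PQB$$
is stable under $P$ and $Q$, and so under $\g$. These six functions thus satisfy a linear ODE along every path, and $B$ is determined by their values at one point. The space of such $B$ has dimension at most six, and by Lem.~\ref{lem:classical} it contains all the $A_K$.
\end{proof}

\part{Enhanced prolongation}

\section{Formal Killing field}
For a formal parameter $\lambda$, set
$$\psi=\frac12\begin{pmatrix}\sigma&-\gamma\lambda^{-1}\xi-\lambda\etab\\ \lambda^{-1}\eta+\gamma\lambda\xib&-\sigma\end{pmatrix},\qquad\nabla=\ed+[\psi,\cdot\,].$$
By \eqref{eq:str}, the off-diagonal entries of the curvature $\Theta=\ed\psi+\psi\w\psi$ are divisible by $\theta$, and
\begin{equation}\label{eq:curv}
\begin{aligned}
\Theta_{11}=-\Theta_{22}&=\tfrac14(\gamma\lambda^{-2}-\delta)\,\eta\w\xi-\tfrac14(\gamma\lambda^2-\delta)\,\etab\w\xib\\
&\equiv\tfrac\im4(\gamma\lambda^{-2}-2\delta+\gamma\lambda^2)\,\Psi\mod\ed\theta.
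\end{aligned}
\end{equation}
In particular $\Theta\in\I\infty$.

\subsection{Recursion for Jacobi fields}
Consider
$$\bX=\begin{pmatrix}\frac12\ba&e^u\bb\\e^{-u}\bc&-\frac12\ba\end{pmatrix},\qquad
\ba=\sum_{n\ge1}a_n\lambda^{2n-1},\quad\bb=\sum_{n\ge0}b_n\lambda^{2n},\quad\bc=\sum_{n\ge0}c_n\lambda^{2n},$$
with $b_0=\gamma$ and $c_0=-1$. We put $a_0=a_{-1}=b_{-1}=0$.

\begin{prop}\label{prop:Killing}
There exist $a_n,b_n,c_n\in\mcr$, of weights $2n-1,2n,2n$, such that $\bX^2=-\gamma$ and the entries of $\nabla\bX$ are contact forms. For $n\ge1$, $a_n$ is a Jacobi field and
$$a_n=-4(-\gamma)^{1-n}\,u_{2n-1}+\text{nonlinear terms}.$$
\end{prop}
\begin{proof}
The equation $\bX^2=-\gamma$ is $\ba^2+4\bb\bc=-4\gamma$. The equation $\nabla_D\bX=0$ is
\begin{equation}\label{eq:rec}
b_n+\gamma c_n=Da_n,\qquad a_{n+1}=-2(D-2u_1)c_n,\qquad\gamma a_{n+1}=-2(D+2u_1)b_n.
\end{equation}
For $n\geq1$, the $\lambda^{2n}$-term of the quadratic equation expresses $\gamma c_n-b_n$ as a quadratic form in $a_1,\dots,a_n$ and $b_j,c_j$, $0<j<n$. Together with the first two equations of \eqref{eq:rec}, this defines all the coefficients recursively. The weights are as stated. The linear terms follow from $a_1=-4u_1$ and $a_{n+1}=-\gamma^{-1}D^2a_n+{}$nonlinear terms. Applying $D$ to the quadratic equation and dividing by $\bc$ gives the third equation of \eqref{eq:rec}.

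Let $\bX'=\nabla_{\Db}\bX$. It has the same shape as $\bX$, with coefficients $a_n',b_n',c_n'$ and $a_0'=0$. Since $\Theta(D,\Db)=0$, we have $\nabla_D\bX'=0$. Since $\bX^2$ is constant, we have $\tr(\bX\bX')=0$. Suppose that $a_j'=0$ for $j\le n$ and $b_j'=c_j'=0$ for $j<n$. The two equations give $b_n'+\gamma c_n'=0$ and $\gamma c_n'-b_n'=0$. So $b_n'=c_n'=0$, and then $a_{n+1}'=0$. By induction $\bX'=0$.

The diagonal of $\bX'=0$ reads $\Db\ba=\lambda(\gamma e^{2u}\bb+e^{-2u}\bc)$. With \eqref{eq:rec} it gives $D\Db\ba=-f'\ba$.
\end{proof}

\begin{defn}
Set
$$a^{2n+1}=a_n,\qquad\varphi_n=-\im\,(c_n\,\omega+e^{2u}b_{n-1}\,\omb)\quad(n\ge0).$$
\end{defn}
These are the objects so named in \cite{FW}, where $b^{2n+2}=-\im e^ub_n$ and $c^{2n+2}=-\im e^{-u}c_n$. Indeed, the coefficients there satisfy the same differential equations with the same initial terms and weights, and this forces $\bX^2=-\gamma$.

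\subsection{Trace identity}\label{sec:trace}
\begin{prop}\label{prop:trace}
For $n\geq0$, the form $\varphi_n$ is a conservation law with generating function
$$\frac{2n-1}4\Big(a_{n+1}-\frac{2\delta}\gamma\,a_n+a_{n-1}\Big).$$
\end{prop}
\begin{proof}
Let a dot denote $\lambda\del_\lambda$, and put $\vartheta=\nabla\bX$. Since $\bX^2=-\gamma$, both $\vartheta$ and $\dot\bX$ anticommute with $\bX$. We also have
$$\nabla\vartheta=[\Theta,\bX],\qquad\nabla\dot\bX=\dot\vartheta-[\dot\psi,\bX],\qquad\nabla\dot\psi=\dot\Theta.$$
The entries of $\vartheta$ and $\dot\vartheta$ are contact forms. So for the contact form $\chi=\tr(\bX\dot\bX\vartheta)$ we find, modulo $F^2$,
\begin{align*}
\ed\chi&\equiv-\tr\big(\bX[\dot\psi,\bX]\w\vartheta\big)+\tr\big(\bX\dot\bX[\Theta,\bX]\big)\\
&=2\gamma\tr(\vartheta\w\dot\psi)-2\gamma\tr(\dot\bX\Theta).
\end{align*}
On the other hand $\ed\tr(\bX\dot\psi)=\tr(\vartheta\w\dot\psi)+\tr(\bX\dot\Theta)$. Hence
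\begin{equation}\label{eq:trace}
\ed\Big(\tr(\bX\dot\psi)-\frac{\chi}{2\gamma}\Big)\equiv\lambda\del_\lambda\tr(\bX\Theta)\mod F^2.
\end{equation}

For the left side, the formulae for $D\ba$ and $\Db\ba$ give, modulo contact forms,
$$\tr(\bX\dot\psi)+\tfrac12\ed\ba\equiv\gamma\big(\lambda^{-1}\bc\,\omega+\lambda e^{2u}\bb\,\omb\big)=\im\gamma\sum_{n\ge0}\varphi_n\lambda^{2n-1}.$$
The right side of \eqref{eq:trace} lies in $\I\infty$, so each $\varphi_n$ is a conservation law.

By \eqref{eq:curv}, $\tr(\bX\Theta)\equiv\frac\im4(\gamma\lambda^{-2}-2\delta+\gamma\lambda^2)\,\ba\,\Psi$ modulo $\theta,\ed\theta$. Multiples of $\theta$ and of $\ed\theta$ do not affect the generating function, because $s\,\ed\theta=\ed(s\theta)+\theta\w\ed s$. Now compare the coefficients of $\lambda^{2n-1}$ in \eqref{eq:trace}.
\end{proof}

\section{Noether's theorem}\label{sec:Noether}
\begin{defn}\label{defn:order}
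Put $\Xh0=X$. For $n\geq0$, let $\mch^{(n)}\subset\mch^{(\infty)}$ consist of the classes whose generating function is defined on $\Xh n$, and let $\mcc^{(n)}=\ed^{-1}\mch^{(n+1)}$. Set $\mch^0=\mch^{(0)}$, $\mcc^0=\mcc^{(0)}$, and for $n\ge1$
$$\mch^n=\mch^{(n)}/\mch^{(n-1)},\qquad\mcc^n=\mcc^{(n)}/\mcc^{(n-1)}.$$
\end{defn}

\begin{thm}[Noether's theorem, Fox \& Wang]\label{thm:Noether}
Suppose $\epsilon+\delta^2\ne0$. The following hold on $\Xh\infty$, and more generally on $U$.
\begin{enumerate}[\qquad a)]
\item There are decompositions
$$\mch^{(\infty)}\simeq\mch^0\oplus\bigoplus_{k\ge1}\mch^{2k},\qquad\mcc^{(\infty)}\simeq\mcc^0\oplus\bigoplus_{k\ge1}\mcc^{2k-1}.$$
Here $\mch^0$ and $\mcc^0$ are the spaces of classical conservation laws $H^2(\mci)$ and $H^1(\Omega^*(X)/\mci)$, and they have dimension $6$. For $k\ge1$,
\begin{align*}
\mch^{2k-1}&=0,&\mch^{2k}&=\langle\Phi_{a^{2k+1}},\Phi_{\bar a^{2k+1}}\rangle\simeq\C^2,\\
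\mcc^{2k}&=0,&\mcc^{2k-1}&=\langle[\varphi_{k-1}],[\bar\varphi_{k-1}]\rangle\simeq\C^2.
\end{align*}
\item The map $E_1^{0,1}\to E_1^{1,1}$ is bijective, and there are canonical isomorphisms
$$\mfj^{(\infty)}\simeq\mathfrak S_v\simeq\mcc^{(\infty)}\simeq\mch^{(\infty)}.$$
\end{enumerate}
\end{thm}
\begin{proof}
By Props.~\ref{prop:split}, \ref{prop:poly}, \ref{prop:zero} and \ref{prop:Killing},
$$\mfj^{(\infty)}=\{A_K\}\oplus\bigoplus_{k\ge1}\langle a_k,\bar a_k\rangle.$$
The $A_K$ are defined on $X$. The fields $a_k,\bar a_k$ have the leading terms $u_{2k-1},\bar u_{2k-1}$, which first appear on $\Xh{2k}$.

b) By Lem.~\ref{lem:classical}, each $A_K$ is the generating function of a conservation law. By Prop.~\ref{prop:trace}, the generating function of $\varphi_{k-1}$ is a nonzero multiple of $a_k$ plus lower terms of the sequence, and similarly for the conjugates. So the composite of the injective maps
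$$\mcc^{(\infty)}\to\mch^{(\infty)}\to E_1^{1,1}\simeq\mfj^{(\infty)}\simeq\mathfrak S_v$$
from Prop.~\ref{prop:gen} is onto. Hence each of them is bijective.

a) The graded pieces are read off from this basis of $\mfj^{(\infty)}$. It remains to identify $\mch^0$ and $\mcc^0$ with the cohomology on $X$, and for this we may take $U=\Xh\infty$. A class in $H^2(\mci)$ has a representative $A\Psi+\theta\w\tau$ on $X$. If $A=0$, then its pull-back lies in $F^2$ by \eqref{eq:normal}, and so vanishes as in Prop.~\ref{prop:gen} c). Thus $H^2(\mci)$ injects into $\{A_K\}$. Since $H^1_{\rm dR}(X)=0$, the space $H^1(\Omega^*(X)/\mci)$ injects into $H^2(\mci)$. The composite is onto by Lem.~\ref{lem:classical}.
\end{proof}

The proof is complete. The two remarks below compare Def.~\ref{defn:order} with the conventions of \cite{FW}.

\begin{rem}
The computation in \cite{FW} measures order by the \emph{reduced} 2-form, the unique closed representative $\Phi$ which satisfies \eqref{eq:normal}. This agrees with Def.~\ref{defn:order}: for $n\ge1$, the form $\Phi$ is defined on $\Xh n$ if and only if $A$ is.

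Indeed, $D\lrcorner\,\Phi=\im(A\theta_1-DA\,\theta)$, and similarly for $\Db$. If $\Phi$ is defined on $\Xh n$, then $DA$ and $\Db A$ are defined on $\Xh{n+1}$, so $A$ is defined on $\Xh n$. Conversely, if $A$ is defined on $\Xh n$, then $\mcl_D\Phi=\ed(D\lrcorner\,\Phi)$ contains no $\theta_j$ with $j>n+2$. As in Prop.~\ref{prop:gen} c), $\Phi$ contains no $\theta_j,\thetab_j$ with $j>n+1$. It is thus closed and semi-basic over $\Xh n$, and it descends.
\end{rem}

\begin{rem}\label{rem:order}
The spaces $\mcc^{(k)}$ are introduced in \cite[\S5]{FW} as the characteristic cohomology of the $k$-th prolongation. That definition allows arbitrary representatives, and taken literally it does not give the numbering in the theorem. For example,
$$\varphi_1-\tfrac{2\im}\gamma\,\ed u_1\equiv\tfrac{2\im}\gamma\big(u_1^2\,\omega-\tfrac12f'\,\omb\big)\mod\I\infty,$$
and the right side is defined on $\Xh2$. The literal filtration is also easy to determine. For $k\geq1$, the conservation laws which come from $\Xh k$ are spanned by $\mcc^0$ and the $[\varphi_n],[\bar\varphi_n]$ with $n<k$.

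To see this, reduce $c_n$ modulo $D\mcr$, by integration by parts, to a polynomial $p$ in $u_1,\dots,u_n$. Then $\im\varphi_n$ is equivalent to $p\,\omega+q\,\omb$ with $q\in\mcm$ and $Dq=\Db p$. This is a conservation law on $\Xh{n+1}$.

Conversely, let $\varphi$ be a conservation law on $\Xh k$. After adding a contact form to $\varphi$, we may assume $\ed\varphi\equiv0$ modulo the 1-forms of $\I k$. The forms $\alpha,\beta$ in Prop.~\ref{prop:gen} b) then lie in $\I k$ and have coefficients on $\Xh{k+1}$. The normalization differentiates these at most $k-1$ times, so the generating function is defined on $\Xh{2k}$. Thm.~\ref{thm:Noether} now gives the claim.
\end{rem}

\end{document}
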